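\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Igs}{\mathrm{Igs}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}
\newcommand{\gx}{(\mathsf{G},\mathsf{X})}
\newcommand{\hy}{(\mathsf{H},\mathsf{Y})}
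\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\ul}{\underline}

\title{Igusa stacks of Hodge type via classical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Daniels, van Hoften, Kim and Zhang that
the good reduction locus of a Shimura variety of Hodge type has a functorial
Igusa stack, which is cohomologically smooth of dimension zero with constant
dualizing sheaf. Like the earlier proofs, ours starts from the Siegel case.
Openness of the Beauville--Laszlo map reduces the fiber product formula to
classical points. There it follows from a dimension count and the connectedness
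of $p$-adic period domains, which we prove directly using Gauss points.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. The Hodge--Tate period map of \cite{SchTor, CS} sends a
Shimura variety with infinite level at $p$ to a flag variety. The flag variety
maps in turn to the stack $\Bun_G$ of $G$-bundles on the Fargues--Fontaine
curve. Fargues predicted that the direct image of the constant sheaf under the
period map descends to $\Bun_G$, see \cite[Section 7]{Far}. Scholze conjectured
that the period map itself descends, see \cite[Conjecture 1.1]{Zha}. The
descended object is called an \emph{Igusa stack}.

Zhang \cite{Zha} constructed Igusa stacks for unramified PEL data of types A
and C, and in particular for Siegel data, by applying Serre--Tate theory to the
moduli problem. Daniels, van Hoften, Kim and Zhang \cite{DHKZ} passed from
Siegel data to all data of Hodge type, where no such moduli problem is
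available. Kim \cite{Kim} later found a second way to do so. The purpose of
this paper is to make this passage by a much shorter argument.

\subsection{Main result}
Consider a Hodge type Shimura datum $\gx$ of dimension $d$ and a place
$v \mid p$ of its reflex field. Write $E$ for the completion at $v$, write
$G=\mathsf{G}_{\Qp}$, and write $\mu$ for the class of Hodge cocharacters. For
a neat compact open $K^p \subset \mathsf{G}(\Af^p)$, let
$\Sh_{K^p}\gx^{\circ,\dia}$ be the good reduction locus at infinite level at
$p$, a diamond over $\Spd E$. The Beauville--Laszlo map $\BL$ on the Schubert
cell $\Gr_{G,\mu^{-1}}$ has open image $\Bun_{G,\mu^{-1}} \subset \Bun_G$. The
result we prove is \cite[Theorem I]{DHKZ}. It has no hypothesis on $p$ or on $G$.

\begin{MainTheorem}[Theorems \ref{Thm:Cartesian}, \ref{Thm:Functorial}, \ref{Thm:Dualizing}]
One can attach to $(\mathsf{G},\mathsf{X},v,K^p)$ an Artin v-stack
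$\Igs_{K^p}\gx$ over $\mathbb{F}_p$ with the following properties.
\begin{enumerate}
\item It fits into a Cartesian square
\begin{equation}\label{Eq:Main}
\begin{tikzcd}
\Sh_{K^p}\gx^{\circ,\dia} \arrow[r,"\pi_{\HT}"] \arrow[d]
  & \Gr_{G,\mu^{-1}} \arrow[d,"\BL"] \\
\Igs_{K^p}\gx \arrow[r,"\overline{\pi}_{\HT}"] & \Bun_{G,\mu^{-1}}.
\end{tikzcd}
\end{equation}
\item It depends functorially on $(\mathsf{G},\mathsf{X},v,K^p)$.
\item For every prime $\ell \neq p$ it is $\ell$-cohomologically smooth of
dimension $0$, and its base change to $\overline{\mathbb{F}}_p$ has constant
dualizing sheaf.
\end{enumerate}
\end{MainTheorem}

\subsection{Sketch of the proof}
Let $\cS$ be the good reduction locus at full infinite level. Embed $\gx$ in a
Siegel datum $\hy$, with Igusa stack $I_H$. We define $\Igs\gx$ as the image of
\[
q \colon \cS \longrightarrow T = I_H \times_{\Bun_H} \Bun_G .
\]
Now $\cS$ is a closed subsheaf of $Z = T \times_{\Bun_G} \Gr_{G,\mu^{-1}}$, and
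part (1) says that $\cS$ is a union of fibers of $Z \to T$. We prove this in
three steps.

First, the map $Z \to T$ is universally open. It therefore suffices to treat the
fibers through a dense set of points of $\cS$, and we take the classical points.

Second, $q$ is constant near a classical point, with value a point
$a \colon \Spd \overline{\mathbb{F}}_p \to T$. The only input from $p$-adic
Hodge theory is Fontaine's computation of the Galois invariants of
$B_{\mathrm{crys}}$.

Third, at finite level the fiber over $a$ is a smooth rigid space of dimension
$d$. By the second step it contains a $d$-dimensional open piece of the Shimura
variety. So $\cS$ contains a connected component of this fiber, by analytic
continuation. It contains the whole fiber because the quotient by $G(\Qp)$ is a
period domain, and period domains are connected. To prove the last fact we join
two points by a line and check that the Gauss points between them lie in the
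period domain.

\begin{Rem}
The proof in \cite{DHKZ} uses canonical integral models at parahoric level
\cite{PR} and their Rapoport--Zink uniformization. The latter rests on the
computation of the connected components of affine Deligne--Lusztig varieties
\cite{GLX}, and through it on the connectedness theorem of
Gleason--Louren\c{c}o \cite{GL}. The proof in \cite{Kim} stays on the generic
fiber. It compares two points with the same untilt by deformation theory of de
Rham local systems, analytic continuation and the method of \cite{GLX}. It then
develops a separate descent argument for points with different untilts, see
\cite[Sections 7--11]{Kim}.

Our argument uses no integral model for $\gx$ and no deformation theory beyond
the Siegel case. Different untilts need no separate treatment, because
$\Spd \overline{\mathbb{F}}_p \times \Spd E$ has finitely many points and
Frobenius permutes them transitively. No result of \cite{DHKZ, Kim, GL, GLX} is
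used. The one fact about Igusa stacks that we quote is the Siegel case, Theorem
\ref{Thm:Siegel}, on which both earlier proofs also rely.
\end{Rem}

\begin{Rem}
The closest earlier work is \cite{Kim}. From it come the reformulation of (1)
as the stability of a closed subsheaf, and the combination of analytic
continuation with $G(\Qp)$-equivariance, which Kim credits to \cite{GLX}. From
\cite{DHKZ} come the equivalence relation defining $\Igs\gx$, the use of a graph
embedding for functoriality, and the plan of the proof of (3). The dimension
count is in the spirit of \cite[Proposition 2.3.5]{Kis}.

Theorem \ref{Thm:Connected} is a case of \cite[Theorem 1.1]{GL}, which is proved
there by estimating cohomological dimensions of strata in stacks of parabolic
bundles. In equal characteristic, arcwise connectedness is due to Hartl
\cite{Har}. Our proof adapts to Gauss points the Galois descent of
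Harder--Narasimhan filtrations by which Fargues and Fontaine show that weakly
admissible implies admissible \cite[Chapter 10]{FF}.
\end{Rem}

\begin{Rem}
We do not reprove the integral refinement \cite[Theorem VII]{DHKZ}. Nor do we
treat the extensions of the Main Theorem beyond the good reduction locus
\cite{Kim} and to data of abelian type \cite{DHKZ2}.
\end{Rem}

\subsection{Organization of the paper}
Sections \ref{Sec:Prelim} and \ref{Sec:Connected} are local. The first collects
standard facts and the second proves the connectedness of period domains. The
Igusa stack is defined in Section \ref{Sec:Hodge}. Parts (1), (2) and (3) of the
Main Theorem are proved in Sections \ref{Sec:Proof}, \ref{Sec:Functoriality} and
\ref{Sec:Dualizing}, respectively.

\subsection{Notation and conventions}
All v-stacks live on perfectoid spaces over $\mathbb{F}_p$, and unlabeled
products are taken over $\mathbb{F}_p$. We write $\Cp$ for a completed algebraic
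closure of $E$ and $k$ for its residue field. Thus
$\Qpbr \subset \breve{E} \subset \Cp$, and $\Spd \Qpbr$ maps to $\Spd k$. The
Fargues--Fontaine curve over $S$ is $X_S$. Our signs for Schubert cells are those
of \cite{SW}, and $\mu$ acts with weights $0$ and $1$ in a Hodge embedding.
Dieudonn\'e modules are covariant and normalized as in \cite{CS, Zha}. With this
normalization, the relative Frobenius of a $p$-divisible group over $k$ induces
$\varphi^{-1} \colon D \to \sigma^* D$ on its isocrystal $(D,\varphi)$.

\section{Preliminaries}\label{Sec:Prelim}

This section records the general results that we use, together with one easy
lemma.

\subsection{Rigid spaces and diamonds}\label{Sub:Rigid}
Rigid spaces are viewed as adic spaces, and their classical points are dense.
The functor $U \mapsto U^\dia$ preserves topological spaces and \'etale sites
\cite[Lemma 15.6]{Sch}. It is fully faithful on smooth rigid spaces over a fixed
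field \cite[Proposition 10.2.3]{SW}, so we often omit it from the notation. A
Zariski closed subset of a connected smooth rigid space is the whole space as
soon as its interior is nonempty \cite[Lemma 2.1.4]{Con}. A map of small
v-sheaves factors through a closed subsheaf if it does so on topological spaces.

\subsection{The Beauville--Laszlo map}\label{Sub:BL}
Since $\mu$ is minuscule, $\Gr_{G,\mu}$ is the diamond of a flag variety $F$ of
dimension $d$ over $E$, and the positive loop group acts on it through $G$
\cite[Proposition 19.4.2]{SW}. Let $\cP$ be a $G$-bundle on $X_S$ and let
$S^\sharp$ be an untilt over $E$. The modifications $\cP_y$ of $\cP$ of type
$\mu$ along $S^\sharp$ are then parametrized by the twist $F_\cP$ of $F$ by the
$G$-torsor $\cP|_{S^\sharp}$.

The $G$-bundles that are trivial at all geometric points form an open substack
$[\ast/\ul{G(\Qp)}]$ of $\Bun_G$ \cite[Theorem III.2.4]{FS}. Its preimage under
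$y \mapsto \cP_y$ is the \emph{period domain} $\Omega_\cP \subset F_\cP$. This
open subspace is stable under specialization in the geometric fibers, because
bundles on the curve over $\Spa(C,C^+)$ do not depend on $C^+$. Inverting
modifications identifies $\Omega_\cP$ with the fiber over $(\cP,S^\sharp)$ of the
map
\[
\beta \colon [\Gr_{G,\mu^{-1}}/\ul{G(\Qp)}] \longrightarrow \Bun_G \times \Spd E
\]
induced by $\BL$. If $S$ is a geometric point, then $\Omega_\cP$ is nonempty
exactly when $\cP$ lies in $\Bun_{G,\mu^{-1}}$
\cite[Proposition 24.1.2]{SW}.

Call a map \emph{smooth} if it is separated, representable in locally spatial
diamonds and $\ell$-cohomologically smooth for all $\ell \neq p$. The description
of its fibers shows that $\beta$ is smooth of dimension $d$, as in the proof of
\cite[Theorem IV.1.19]{FS}. The map $\Spd E \to \ast$ is smooth of dimension $1$
\cite[Proposition 24.5]{Sch}. Smooth maps and torsors under locally profinite
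groups are universally open \cite[Proposition 23.11, Lemma 10.13]{Sch}. It
follows that
\begin{equation}\label{Eq:Open}
\BL \colon \Gr_{G,\mu^{-1}} \to \Bun_G \quad \text{is universally open.}
\end{equation}
Finally, for a compact open $K_p \subset G(\Qp)$ the map
$[\Gr_{G,\mu^{-1}}/\ul{K_p}] \to [\Gr_{G,\mu^{-1}}/\ul{G(\Qp)}]$ is separated,
\'etale and surjective.

\subsection{Isocrystals}
An isocrystal $(N,\varphi)$ over $k$ gives a vector bundle $\cE(N)$ on $X_S$ for
every $S$ over $k$. Its sheaf of sections
$\mathrm{BC}(N) \colon S \mapsto H^0(X_S,\cE(N))$ is separated over $\Spd k$, and
equals $\ul{\Qp}$ for the unit isocrystal
\cite[Propositions II.2.16, II.2.5]{FS}. By \cite{FF} its value on $\Spd \Cp$ is
$(B_{\mathrm{crys}}^+ \otimes_{\Qpbr} N)^{\varphi=1}$.

\begin{Lem}\label{Lem:Constant}
Let $U$ be a connected rigid space over a finite extension of $\Qpbr$. Every map
$s \colon U^\dia \to \mathrm{BC}(N)$ over $\Spd k$ is the constant section given
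by an element of $N^{\varphi=1}$.
\end{Lem}

\begin{proof}
By Dieudonn\'e--Manin we may assume that $N$ is simple. If its slope is zero,
then $s$ is a continuous map $|U| \to \Qp$, hence constant. Suppose that the
slope is nonzero, and consider a classical point of $U$ with residue field $L$.
The value of $s$ there is an element of
$(B_{\mathrm{crys}}^+ \otimes N)^{\varphi=1}$ fixed by
$\operatorname{Gal}(\overline{L}/L)$. The invariants of this group in
$B_{\mathrm{crys}}$ are $\Qpbr$ \cite{Fon}, so the value lies in
$N^{\varphi=1}=0$. The vanishing locus of $s$ is thus closed and dense, and
$s=0$.
\end{proof}

\section{Connectedness of period domains}\label{Sec:Connected}

The aim of this section is Theorem \ref{Thm:Connected}. Fix a complete
algebraically closed extension $C$ of $E$ and a $G$-bundle $\cP$ on
$X_{C^\flat}$. We write $\infty$ for the point of the curve given by $C$.

\subsection{Galois invariants at a Gauss point}
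For a real number $r>0$, let $y_r$ be the point of the analytic affine line over
$C$ given by the norm $|\sum a_i z^i|_r=\max |a_i| r^i$. Let $\cK$ be the
completion of $C(z)$ for this norm, let $C'$ be a completed algebraic closure of
$\cK$, and let $\Gamma=\operatorname{Gal}(\overline{\cK}/\cK)$. The next lemma is
a pointwise form of the $p$-adic Poincar\'e lemma; compare \cite{Hyo}.

\begin{Lem}\label{Lem:Invariants}
The map $\theta \colon \BdR(C') \to C'$ sends $\BdR(C')^\Gamma$ into $C$.
\end{Lem}

\begin{proof}
Choose compatible $p$-power roots of $z$, giving an element $z^\flat$. The
completion $\cK_\infty$ of $\bigcup_n \cK(z^{1/p^n})$ is a perfectoid field. The
elements $z^i$ with $i \in \mathbb{Z}[1/p] \cap [0,1)$ form an orthogonal
topological basis of $\cK_\infty$ over $\cK$. Let $\tau \colon \cK_\infty \to \cK$
be the coefficient of $z^0$, a $\cK$-linear map of norm $1$.

Choose a compatible system $\epsilon=(\zeta_{p^n})$ of primitive roots of unity
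in $C$, and let $\gamma$ be the automorphism of $\cK_\infty/\cK$ with
$\gamma z^{1/p^n}=\zeta_{p^n} z^{1/p^n}$. Then $\tau\gamma=\tau$. The element
$t=[\epsilon]-1 \in \BdR(C)$ generates $\ker\theta$ in both $\BdR(\cK_\infty)$
and $\BdR(C')$. For $f \in \cK$ choose a lift $\tilde f \in \BdR(\cK_\infty)$ and
put
\[
\partial f=\tau\,\theta\bigl((\gamma \tilde f-\tilde f)/t\bigr) \in \cK .
\]
This does not depend on the lift, since $\tau(\gamma-1)=0$. The map $\partial$ is
additive and kills $C$. It is a derivation, because
\[
\gamma(\tilde f\tilde g)-\tilde f\tilde g
=(\gamma\tilde f-\tilde f)\,\gamma\tilde g+\tilde f\,(\gamma\tilde g-\tilde g).
\]
Let $\xi$ generate the kernel of $\theta$ on $W(\cO_{C^\flat})$. If
$|f|_r \le 1$, we can take $\tilde f \in W(\cO_{\cK_\infty^\flat})$. Then
$\gamma\tilde f-\tilde f \in \xi W(\cO_{\cK_\infty^\flat})$, so
$|\partial f|_r \le |\theta(\xi/t)|$. Hence $\partial$ is continuous. The lift
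$[z^\flat]$ gives $\partial z=z$. So $\partial$ is the continuous extension of
$z\,\frac{d}{dz}$.

We claim that $\ker\partial=C$. A nonzero $f \in C(z)$ has no zeros or poles on
some annulus $r'<|z|<r$. It has a Laurent expansion $\sum c_i(f)z^i$ there, in
which a single term dominates throughout. Letting $|z|$ tend to $r$ gives
$|f|_r=\sup_i |c_i(f)|r^i$. So the $c_i$ extend continuously to $\cK$, this
formula persists, and $c_i(\partial f)=i\,c_i(f)$. As $C$ has characteristic
zero, $\partial f=0$ forces $f=c_0(f)$.

Now let $w \in \BdR(C')^\Gamma$. By the Ax--Sen--Tate theorem \cite{Ax} we have
$\theta(w) \in \cK$. The same theorem, applied over $\bigcup_n \cK(z^{1/p^n})$ to
the graded pieces $t^jC'$, shows that $w \in \BdR(\cK_\infty)$. Thus $w$ is a
$\gamma$-invariant lift of $\theta(w)$. Therefore $\partial\theta(w)=0$ and
$\theta(w) \in C$.
\end{proof}

\subsection{Lines in the flag variety}

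\begin{Prop}\label{Prop:Gauss}
Let $f \colon \mathbb{A}^1_C \to F_\cP$ be a morphism of varieties with
$f(0) \in \Omega_\cP$. Then $f(y_r) \in \Omega_\cP$ for every $r>0$.
\end{Prop}

\begin{proof}
Let $V$ be the faithful representation of $G$ given by a Hodge embedding, and
let $\cV$ be the vector bundle attached to $\cP$ and $V$. As $\mu$ has weights
$0$ and $1$ on $V$, there is an algebraic quotient bundle $Q$ of
$\cV|_\infty \otimes_C \cO_{\mathbb{A}^1}$ such that the vector bundle attached
to $\cP_{f(y)}$ is the kernel of $\cV \to \infty_* Q_y$.

We now work on $X_{C'^\flat}$, on which $\Gamma$ acts. Write $\cV'$ for the
pullback of $\cV$, and $\cV_0, \cV_r \subset \cV'$ for the modifications at $y=0$
and $y=y_r$. The bundle $\cV_0$ is trivial. The bundle $\cV_r$ has the same
degree, namely zero, and it is stable under $\Gamma$.

Suppose that $\cV_r$ is not semistable. The first step of its Harder--Narasimhan
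filtration has positive degree and is stable under $\Gamma$. It has the form
$\cW \cap \cV_r$ for a unique subbundle $\cW \subset \cV'$, which is again stable
under $\Gamma$.

Choose a basis over $\BdR(C)$ of the completion of $\cV$ at $\infty$. The
completion of $\cW$ becomes a $\Gamma$-stable direct summand of $\BdR(C')^n$.
After reordering the basis, this summand is the graph of a unique matrix over
$\BdR(C')$. By uniqueness the entries of the matrix are $\Gamma$-invariant. Lemma
\ref{Lem:Invariants} now shows that $\cW|_\infty=W_0 \otimes_C C'$ for a subspace
$W_0 \subset \cV|_\infty$ defined over $C$.

Consider the map $W_0 \otimes_C \cO_{\mathbb{A}^1} \to Q$ of algebraic vector
bundles, and let $e_0$ and $e_r$ be its ranks at $0$ and $y_r$. Since $y_r$ lies
over the generic point of $\mathbb{A}^1_C$, we have $e_0 \le e_r$. Hence
\[
\deg(\cW \cap \cV_0)=\deg\cW-e_0 \;\ge\; \deg\cW-e_r=\deg(\cW\cap\cV_r)>0 .
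\]
This is impossible, because $\cV_0$ is semistable of slope zero.

So $\cV_r$ is semistable of slope zero. As $V$ is faithful, the Newton point of
$\cP_{f(y_r)}$ is trivial. The Kottwitz invariant is locally constant in families
\cite[Theorem III.2.7]{FS} and vanishes at $0$, so it vanishes at $y_r$. These
two invariants determine a $G$-bundle at a geometric point
\cite[Section III.2]{FS}. Thus $\cP_{f(y_r)}$ is trivial.
\end{proof}

\begin{Thm}\label{Thm:Connected}
If the period domain $\Omega_\cP$ is nonempty, then it is connected.
\end{Thm}

\begin{proof}
Every connected component is open and so has a $C$-point. Take two $C$-points of
$\Omega_\cP$. A general translate of the big cell of $F_\cP$ contains both, and
it is an affine space. So the two points are $f(0)$ and $f(1)$ for some
$f \colon \mathbb{A}^1_C \to F_\cP$.

The arc from $0$ to $1$ in the Berkovich unit disc consists of the two endpoints
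and of the Gauss points of radii $0<r\le 1$ centered at them. By Proposition
\ref{Prop:Gauss}, applied to $f(z)$ and $f(z+1)$, all these points map into
$\Omega_\cP$. So do their specializations. The map from the adic disc to the
Berkovich disc is closed, and its fibers are the closures of the rank one points.
Hence the preimage of the arc is a connected subset of $f^{-1}(\Omega_\cP)$
containing $0$ and $1$.
\end{proof}

\section{Shimura varieties of Hodge type}\label{Sec:Hodge}

Here we recall the Siegel case and use it to define the Igusa stack in general.

\subsection{Recollection on the Siegel case}\label{Sub:Siegel}
Let $\hy$ be the Siegel datum of a symplectic space $V$ over $\mathbb{Q}$, and
put $H=\mathsf{H}_{\Qp}$. Let $M_p \subset H(\Qp)$ be the stabilizer of a
self-dual lattice, let $M^p \subset \mathsf{H}(\Af^p)$ be a neat compact open
subgroup, and put $M=M_pM^p$. Let $\mathscr{A}$ be the moduli scheme over
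$\mathbb{Z}_p$ of triples $(A,\lambda,\bar\eta)$. Here $A$ is an abelian scheme
up to prime-to-$p$ isogeny, $\lambda$ is a prime-to-$p$ polarization up to
scalar, and $\bar\eta$ is an $M^p$-orbit of symplectic similitudes $\eta$ between
$V \otimes \Af^p$ and the rational prime-to-$p$ Tate module.

The good reduction locus $\cS_{H,M}$ is the generic fiber of the $p$-adic
completion of $\mathscr{A}$. Let $\cS_H$ be its preimage in the diamond Shimura
variety with infinite level at all finite places.

Consider the presheaf of groupoids whose objects over $\Spa(R,R^+)$ are the
triples $(A,\lambda,\eta)$ over $R^+/\varpi$, for a pseudouniformizer $\varpi$.
Its morphisms are the quasi-isogenies that preserve $\eta$, and preserve
$\lambda$ up to a locally constant scalar in $\mathbb{Q}^\times$. The choice of
$\varpi$ is immaterial. Let $I_H$ be its v-stackification. This is a sheaf,
because a quasi-isogeny is determined by its effect on prime-to-$p$ Tate modules.
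The rational Dieudonn\'e module defines a map $I_H \to \Bun_H$, and reduction of
abelian schemes modulo $\varpi$ defines a map $\cS_H \to I_H$.

\begin{Thm}[Zhang]\label{Thm:Siegel}
Reduction and the Hodge--Tate period map give an isomorphism
\[
\cS_H \xrightarrow{\ \sim\ } I_H \times_{\Bun_H} \Gr_{H,\mu^{-1}} .
\]
It is $\ul{\mathsf{H}(\Af)}$-equivariant, where on the right $\mathsf{H}(\Af^p)$
acts on $\eta$ and $H(\Qp)$ acts on the second factor.
\end{Thm}

This is the Siegel case of \cite[Theorem 1.3]{Zha}; see Sections 8 and 10 there.
It is stated in loc.\ cit.\ at level $M^p$, that is, for $[I_H/\ul{M^p}]$. The
form above follows by passing on both sides to the torsor of representatives
$\eta$ of $\bar\eta$.

From now on we allow $\hy$ to be a finite product of Siegel data. We define $M$,
$\mathscr{A}$, $\cS_H$ and $I_H$ as the corresponding products, taken over
$\mathbb{Z}_p$ for $\mathscr{A}$ and over $\Spd\Qp$ for $\cS_H$. Theorem
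\ref{Thm:Siegel} remains true, factor by factor.

\subsection{Embeddings}\label{Sub:Embeddings}
Fix an embedding $\rho \colon \gx \hookrightarrow \hy$ into a product of Siegel
data. It induces finite unramified maps of Shimura varieties at neat levels, and
a closed immersion at infinite level \cite[Proposition 1.15]{Del}. Let $\cS$ be
the preimage of $\cS_H$ in the diamond Shimura variety of $\gx$ over $E$ with
infinite level at all finite places. It is a closed subsheaf of
$\cS_{H,E}=\cS_H \times_{\Spd \Qp} \Spd E$, stable under $\mathsf{G}(\Af)$.

For neat $K$, the map $\cS \to \cS_K=\cS/\ul{K}$ is a $\ul{K}$-torsor, and
$\cS_K$ is a quasi-compact open subspace of $\Sh_K\gx^{\mathrm{an}}$. This
subspace does not depend on $\rho$. Indeed, a quasi-compact open is determined by
its classical points. By the N\'eron--Ogg--Shafarevich criterion, a classical
point lies in $\cS_K$ exactly when its inertia group has finite image in
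$\mathsf{G}(\mathbb{Q}_\ell)$, for a fixed $\ell \ne p$. The subspace $\cS_K$ is
the good reduction locus, cf.\ \cite[Section 5]{IM}, and
$\Sh_{K^p}\gx^{\circ,\dia}=\cS/\ul{K^p}$.

The Hodge--Tate period map $\pi_{\HT} \colon \cS \to \Gr_{G,\mu^{-1}}$ is
$G(\Qp)$-equivariant, $\mathsf{G}(\Af^p)$-invariant and compatible with morphisms
of Shimura data; see \cite[Theorem 2.1.3]{CS} and
\cite[Sections 2.6 and 4.1]{PR}.

\begin{Lem}\label{Lem:Zariski}
Put $K_p=M_p \cap G(\Qp)$. For each open subgroup $M' \subset M$ containing
$K_p$, let $Y_{M'} \subset \Sh_{M'}\hy_E$ be the image of $\Sh\gx$, a closed
subvariety. Then $\cS$ is the intersection of the preimages of the $Y_{M'}$ in
$\cS_{H,E}$.
\end{Lem}

\begin{proof}
Let $x$ be a geometric point of the intersection. The closed subset
$\{h \in M : xh \in \cS\}$ of $M$ meets every $M'$. By compactness it meets
$\bigcap M'=K_p$. As $\cS$ is stable under $K_p$, we get $x \in \cS$.
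\end{proof}

\subsection{The definition of the Igusa stack}
Set
\[
T=T_\rho=I_H \times_{\Bun_H} \Bun_G, \qquad
Z=T \times_{\Bun_G} \Gr_{G,\mu^{-1}} .
\]
A point of $T$ is a point of $I_H$ together with a reduction of its $H$-bundle to
$G$. In particular $T$ is a sheaf. The group $\ul{\mathsf{G}(\Af^p)}$ acts on $T$
over $\Bun_G$. By Theorem \ref{Thm:Siegel},
\[
Z=I_H \times_{\Bun_H} \Gr_{G,\mu^{-1}}
 =\cS_H \times_{\Gr_{H,\mu^{-1}}} \Gr_{G,\mu^{-1}} .
\]
The flag variety of $G$ is closed in that of $H$ over $E$, and the two period
maps are compatible. We therefore have $\mathsf{G}(\Af)$-equivariant closed
immersions
\[
\cS \subset Z \subset \cS_{H,E} .
\]
Let $q \colon \cS \to T$ be the restriction of the projection $Z \to T$. It is
$G(\Qp)$-invariant and $\mathsf{G}(\Af^p)$-equivariant.

\begin{Def}
The sheaf $\Igs\gx=\Igs_\rho \subset T$ is the image of $q$. For neat $K^p$ we
put $\Igs_{K^p}\gx=[\Igs\gx/\ul{K^p}]$. The map $\overline{\pi}_{\HT}$ is induced
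by the projection $T \to \Bun_G$. It lands in $\Bun_{G,\mu^{-1}}$, since its
composite with $q$ is $\BL \circ \pi_{\HT}$.
\end{Def}

\section{Proof of the fiber product formula}\label{Sec:Proof}

We show in this section that $\cS$ is a union of fibers of $Z \to T$. In the
first two subsections we use the auxiliary level
$K=K_pK^p=M \cap \mathsf{G}(\Af)$, and we also write $q$ for the induced map
$\cS/\ul{K_p} \to T$. Call a point $x \colon \Spd\Cp \to \cS$ over $E$
\emph{classical} if its image $x_K$ in $\cS_K$ is defined over a finite extension
$L \subset \Cp$ of $\breve{E}$. Let $\phi$ be the Frobenius of $\Spd k$.

\subsection{A neighborhood of a classical point}

\begin{Prop}\label{Prop:Constant}
Let $x$ be a classical point, with $L$ as above. There are a connected open
neighborhood $U \subset \cS_{K,L}$ of $x_K$, a lift
$\iota \colon U \to \cS/\ul{K_p}$ of $U \to \cS_K$ passing through the image of
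$x$, and a point $a \colon \Spd k \to T$, such that the square
\[
\begin{tikzcd}
U \arrow[r,"\iota"] \arrow[d] & \cS/\ul{K_p} \arrow[d,"q"] \\
\Spd k \arrow[r,"a"] & T
\end{tikzcd}
\]
commutes and $a \circ \phi=a$.
\end{Prop}

\begin{proof}
\emph{The abelian variety.} The point $x_K$ gives an $\cO_L$-point of
$\mathscr{A}$. Let $(A_0,\lambda_0,\bar\eta_0)$ be its reduction to $k$. Choose
an affine open of $\mathscr{A}$ containing this reduction, and generators
$f_1,\dots,f_n$ of its coordinate ring over $\mathbb{Z}_p$. Let $\pi$ be a
uniformizer of $L$. Take for $U$ a connected affinoid neighborhood of $x_K$ on
which the $f_i$ are defined and satisfy $|f_i-f_i(x_K)| \le |\pi|$. The resulting
$\cO^+(U)$-point of $\mathscr{A}$ is constant modulo $\pi$. Hence
$U \to [I_H/\ul{M^p}]$ factors through the point $\Spd k \to [I_H/\ul{M^p}]$
given by $(A_0,\lambda_0,\bar\eta_0)$.

\emph{The level structure.} It follows that the pullback to $U$ of the
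$\ul{M^p}$-torsor $\cS_H/\ul{M_p} \to \cS_{H,M}$ is $U \times \ul{P}$, where $P$
is the profinite set of representatives of $\bar\eta_0$. The pullback of
$\cS/\ul{K_p} \to \cS_K$ is a $\ul{K^p}$-subtorsor of it. Such a subtorsor
corresponds to a continuous map $|U| \to P/K^p$, which is constant because $U$ is
connected. So the subtorsor is $U \times \ul{\eta_0K^p}$, where $\eta_0 \in P$ is
determined by $x$. Let $\iota$ be the section given by $\eta_0$. The
$I_H$-component of $q\circ\iota$ is then the pullback of the point
$a_H=(A_0,\lambda_0,\eta_0) \in I_H(\Spd k)$.

\emph{The reduction to $G$.} The $H$-bundle of $a_H$ is $\cE_b$, where
$b \in H(\Qpbr)$ represents the isocrystal of $(A_0,\lambda_0)$. Since $G$ is
reductive, $H/G$ is affine. So there are a representation $W$ of $H$ over $\Qp$
and a vector in $W$ with stabilizer $G$ and closed orbit $O \simeq H/G$.
Reductions of an $H$-bundle to $G$ are the same as sections of the associated
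bundle with fiber $W$ that lie in the associated bundle with fiber $O$.

Thus $q\circ\iota$ gives a map $s \colon U \to \mathrm{BC}(N)$, where
$N=(W \otimes \Qpbr,b\sigma)$. By Lemma \ref{Lem:Constant}, $s$ is constant with
value some $s_0 \in N^{\varphi=1}$. Evaluating at a single point of the curve
shows that $s_0 \in O(\Qpbr)$. So $s_0$ defines a reduction of $\cE_b$ to $G$
over $\Spd k$, and $a=(a_H,s_0)$ makes the square commute.

\emph{Frobenius.} The point $a\circ\phi$ is given by
$(A_0^{(p)},\lambda_0^{(p)},\eta_0^{(p)})$ and $\sigma^*s_0 \in \sigma^*N$. The
relative Frobenius $A_0 \to A_0^{(p)}$ carries $\eta_0$ to $\eta_0^{(p)}$ and
respects the polarizations up to the scalar $p$. It induces
$\varphi^{-1} \colon N \to \sigma^*N$, which carries $s_0$ to $\sigma^*s_0$.
Hence $a\circ\phi=a$.
\end{proof}

\subsection{The case of a classical point}

\begin{Prop}\label{Prop:Fiber}
For $a$ as in Proposition \ref{Prop:Constant}, the projection from
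$Z_a=\Spd k \times_{a,T} Z$ to $Z$ factors through $\cS$.
\end{Prop}

\begin{proof}
The sheaf $Z_a$ maps to $\Spd k \times \Spd E$. This is a disjoint union of
copies of $\Spd\breve{E}$, one for each embedding of the residue field of $E$
into $k$. The automorphism $\phi\times\mathrm{id}$ permutes the copies
transitively. Since $a\circ\phi=a$, it lifts to an automorphism of $Z_a$ over
$Z$. So it is enough to treat one copy. The natural map
$\Spd\Cp \to \Spd k\times\Spd E$ is a v-cover of one copy, and we may therefore
replace $Z_a$ by
\[
\cM_\infty=\Spd\Cp \times_{T\times\Spd E} Z
          =\Spd\Cp \times_{\Bun_G\times\Spd E} \Gr_{G,\mu^{-1}} .
\]
By Section \ref{Sub:BL}, $\cM_\infty$ is a $\ul{G(\Qp)}$-torsor over a period
domain $\Omega$ over $\Cp$. The quotient $\cM=\cM_\infty/\ul{K_p}$ is \'etale and
surjective over $\Omega$. In particular $\cM$ is a smooth rigid space of pure
dimension $d$.

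The preimage of $\cS$ in $\cM_\infty$ is closed and stable under $G(\Qp)$. It is
thus the preimage of closed subsets $\Sigma \subset |\cM|$ and
$\overline{\Sigma} \subset |\Omega|$. We must show that
$\overline{\Sigma}=|\Omega|$.

\emph{The interior of $\Sigma$ is nonempty.} By Proposition \ref{Prop:Constant},
$\iota$ induces a map
\[
j \colon U_{\Cp} \longrightarrow
\Spd\Cp \times_{T\times\Spd E} (Z/\ul{K_p})=\cM
\]
with image in $\Sigma$. The inclusion $Z \subset \cS_{H,E}$ induces a map
$\cM \to \Sh_M\hy_{\Cp}^{\mathrm{an}}$. Both are maps of rigid spaces by Section
\ref{Sub:Rigid}. Their composite is the restriction of the unramified map
$\Sh_K\gx_{\Cp} \to \Sh_M\hy_{\Cp}$, so $j$ is injective on tangent spaces. Its
source and target are smooth of dimension $d$. Hence $j$ is \'etale and has open
image.

\emph{The interior of $\Sigma$ is closed.} For each $M'$ as in Lemma
\ref{Lem:Zariski} we likewise have a map of rigid spaces
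$\cM \to \Sh_{M'}\hy_{\Cp}^{\mathrm{an}}$. By that lemma, $\Sigma$ is the
intersection of the preimages of the $Y_{M'}$, which are Zariski closed in $\cM$.
If $\Sigma$ contains a nonempty open subset of a connected component of $\cM$,
then each of these preimages contains the component, and so does $\Sigma$. The
interior of $\Sigma$ is therefore a union of connected components.

Since $\cM \to \Omega$ is open and surjective, the interior of $\Sigma$ is the
preimage of the interior of $\overline{\Sigma}$. The latter is thus nonempty,
open and closed. By Theorem \ref{Thm:Connected} it is all of $|\Omega|$.
\end{proof}

\subsection{The general case}

\begin{Thm}\label{Thm:Cartesian}
The map $(q,\pi_{\HT}) \colon \cS \to \Igs\gx\times_{\Bun_G}\Gr_{G,\mu^{-1}}$ is
an isomorphism. Consequently \eqref{Eq:Main} is Cartesian for every neat $K^p$.
\end{Thm}

\begin{proof}
The target is the subsheaf $\Igs\gx\times_T Z$ of $Z$. It contains $\cS$, and it
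is the image of $\mathrm{pr}_2 \colon \cS\times_T Z \to Z$. So we must show that
the open subsheaf
\[
B=\mathrm{pr}_2^{-1}(Z\smallsetminus\cS) \subset \cS\times_T Z
\]
is empty.

The projection $\mathrm{pr}_1 \colon \cS\times_T Z \to \cS$ is a base change of
$\BL$. By \eqref{Eq:Open}, the image of $|B|$ in $|\cS|$ is open. Classical points
are dense in $|\cS|$, because $\cS \to \cS_K$ is open. So if $B$ is nonempty, it
meets the fiber $\Spd\Cp\times_{q(x),T} Z$ of $\mathrm{pr}_1$ over some classical
point $x$. By Proposition \ref{Prop:Constant}, $q(x)$ factors through a point
$a$, and so the map from this fiber to $Z$ factors through $Z_a$. By Proposition
\ref{Prop:Fiber} it lands in $\cS$, a contradiction.

The second assertion follows on dividing by $\ul{K^p}$.
\end{proof}

\section{Functoriality}\label{Sec:Functoriality}

Let $f \colon \gx \to (\mathsf{G}',\mathsf{X}')$ be a morphism of Hodge type
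data, and equip the target with the place induced by $v$. Objects attached to the
target carry a prime. Choose arbitrary embeddings $\rho$ and $\rho'$ as in
Section \ref{Sub:Embeddings}.

\begin{Thm}\label{Thm:Functorial}
The map $f$ sends $\cS$ to $\cS'$, and there is a unique map
$\Igs_\rho \to \Igs_{\rho'}$ compatible with $\cS \to \cS'$. It is
$\ul{\mathsf{G}(\Af^p)}$-equivariant and lies over $\Bun_G \to \Bun_{G'}$. In
particular $\Igs\gx$ does not depend on $\rho$, and the square \eqref{Eq:Main} is
functorial in $(\mathsf{G},\mathsf{X},v,K^p)$.
\end{Thm}

\begin{proof}
Consider the embedding $\rho''=(\rho,\rho'\circ f)$ of $\mathsf{G}$ into
$\mathsf{H}\times\mathsf{H}'$. Computing $\cS$ by means of $\rho''$ shows that
$\cS$ maps to $\cS'$. The two projections give maps
$T_\rho \leftarrow T_{\rho''} \to T_{\rho'}$ that are compatible with the maps
$q$. They restrict to maps
\[
\Igs_\rho \longleftarrow \Igs_{\rho''} \longrightarrow \Igs_{\rho'}
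\]
lying over $\Bun_G=\Bun_G \to \Bun_{G'}$. By Theorem \ref{Thm:Cartesian} for
$\rho$ and $\rho''$, the pullback of the left arrow along the v-cover
$\cS=\Igs_\rho\times_{\Bun_G}\Gr_{G,\mu^{-1}} \to \Igs_\rho$ is the identity of
$\cS$. So the left arrow is an isomorphism, and this proves existence.

Uniqueness, equivariance and compatibility with composition hold because
$\cS \to \Igs_\rho$ is a surjection of sheaves. Taking $f=\mathrm{id}$ gives the
independence of $\rho$. If $f(K^p) \subset K'^p$, equivariance gives the map of
quotient stacks.
\end{proof}

\section{The dualizing sheaf of the Igusa stack}\label{Sec:Dualizing}

It remains to prove part (3) and the Artin property. Fix a neat $K^p$ and
abbreviate $I=\Igs_{K^p}\gx$. Let $\Lambda$ be a ring killed by a power of a
prime $\ell\neq p$. We follow the plan of \cite[Section 8.3]{DHKZ}. By computing
the relative dualizing sheaf of $\beta$ directly, we avoid the dualizing sheaf of
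$\Bun_G$.

\begin{Thm}\label{Thm:Dualizing}
The stack $I$ is an Artin v-stack, $\ell$-cohomologically smooth of dimension
$0$. The dualizing sheaf of $I_k=I\times\Spd k$ over $\Spd k$ is isomorphic to
$\Lambda$.
\end{Thm}

\begin{proof}
Let $K=K_pK^p$ for a compact open $K_p \subset G(\Qp)$. By Theorem
\ref{Thm:Cartesian}, the surjection $\cS_K \to I$ is a base change of
$[\Gr_{G,\mu^{-1}}/\ul{K_p}] \to \Bun_G$. So it is smooth of dimension $d+1$.

The diagonal of $I \to \Bun_G$ is a closed immersion. Indeed, this can be checked
v-locally \cite[Proposition 10.11]{Sch}, and $\cS/\ul{K^p} \to \Gr_{G,\mu^{-1}}$
is separated. The diagonal of $\Bun_G$ is representable in locally spatial
diamonds \cite[Theorem IV.1.19]{FS}, and hence so is that of $I$. Thus $I$ is an
Artin v-stack with chart $\cS_K$. Since $\cS_K \to \Spd E \to \ast$ is also smooth
of dimension $d+1$, the stack $I$ is $\ell$-cohomologically smooth of dimension
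$0$ in the sense of \cite[Definitions IV.1.11, IV.1.17]{FS}.

The dualizing sheaf of $I_k$ is therefore a local system of rank one in degree
zero. Put $C=\Cp$. Pullback of \'etale sheaves from $I_k$ to $I_C=I\times\Spd C$
is fully faithful \cite[Theorem 1.13]{Sch}, and dualizing sheaves of smooth maps
commute with base change \cite[Proposition 23.12]{Sch}. So it suffices to
trivialize the dualizing sheaf $\omega$ of $I_C$ over $\Spd C$. The base change
of $\beta$ to $I_C$ is a map
\[
g \colon Y=[(\cS/\ul{K^p})_C\,/\,\ul{G(\Qp)}] \longrightarrow I_C .
\]
It is smooth, and its geometric fibers are nonempty period domains. In particular
it is a v-cover. The dualizing sheaf of $Y$ over $\Spd C$ is
\begin{equation}\label{Eq:Omega}
\omega_Y \simeq g^*\omega \otimes g^!\Lambda .
\end{equation}

We have $\omega_Y \simeq \Lambda[2d]$. To see this, fix a trivialization of the
Tate twist over $C$. The trace map then identifies the dualizing sheaf of a smooth
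$d$-dimensional rigid space with $\Lambda[2d]$, compatibly with \'etale maps
\cite[7.3.4, 7.5.3]{Hub}. This identification descends along the \'etale cover
$\cS_{K,C} \to Y$.

We also have $g^!\Lambda \simeq \Lambda[2d]$. By Section \ref{Sub:BL}, $g$ is an
open immersion followed by a base change of
$h \colon [F_C^\dia/G_C^\dia] \to [\Spd C/G_C^\dia]$. The pullback of
$h^!\Lambda$ to $F_C$ is $\Lambda[2d]$. Its equivariant structure is a locally
constant function $G_C\times F_C \to \Lambda^\times$ that equals $1$ on
$\{1\}\times F_C$. This function is identically $1$, because $G_C \times F_C$ is
connected.

Now \eqref{Eq:Omega} gives $g^*\omega \simeq \Lambda$. The descent datum of
$\omega$ along $g$ thus becomes a locally constant function
$Y\times_{I_C}Y \to \Lambda^\times$ that equals $1$ on the diagonal. Every
geometric fiber of the first projection meets the diagonal, and is connected by
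Theorem \ref{Thm:Connected}. So the function is identically $1$, and
$\omega\simeq\Lambda$.
\end{proof}

\end{document}
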